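# The real symplectic Stiefel and Grassmann manifolds: shortest geodesics and the injectivity radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendokat and Zimmermann found closed-form geodesics for a right-invariant Riemannian metric on the real symplectic Stiefel and Grassmann manifolds. We investigate up to which length these geodesics are shortest curves. For the symplectic Grassmann manifold we obtain the optimal bound: in all dimensions, the injectivity radius equals $\lambda_0/\sqrt2\approx1.091$, where $\lambda_0\tanh(\lambda_0/2)=1$. For the symplectic Stiefel manifold, we show that the injectivity radius equals the conjugate radius and lies between $1.23$ and $1.91$, again in all dimensions.

## 1. Introduction

Let $1\le k<n$, let $J_{2m}=\left[\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right]$, and write $B^+=J_{2l}^TB^TJ_{2m}$ for $B\in\mathbb R^{2m\times2l}$. This work concerns the manifolds of symplectic bases and of symplectic subspaces,

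$$\mathrm{SpSt}(2n,2k)=\{U\in\mathbb R^{2n\times 2k}\mid U^+U=I_{2k}\},\qquad \mathrm{SpGr}(2n,2k)=\{UU^+\mid U\in \mathrm{SpSt}(2n,2k)\}.$$

They arise in symplectic eigenvalue problems and in model reduction of Hamiltonian systems. To measure distances or to interpolate data on them, one needs to know when a geodesic is a shortest curve.

The *injectivity radius* $\operatorname{inj}(x)$ at a point $x$ of a complete Riemannian manifold $\mathcal M$ is the radius of the largest open ball about $0$ on which $\operatorname{Exp}_x$ is a diffeomorphism onto its image. We set $\operatorname{inj}(\mathcal M)=\inf_x\operatorname{inj}(x)$. This is the largest $r$ such that all geodesics of length at most $r$ are shortest curves. The *conjugate radius* $\operatorname{conj}(\mathcal M)\ge\operatorname{inj}(\mathcal M)$ is the infimum of the lengths of the critical points of the maps $\operatorname{Exp}_x$.

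**Related work and state of the art.** Bendokat and Zimmermann [2] introduced the metric considered here and computed its geodesics on both manifolds. Jensen and Zimmermann [7] derived its Christoffel form and Hessian on $\mathrm{SpSt}(2n,2k)$. Other metrics are treated in [5, 6, 11]. We are not aware of an earlier bound on the injectivity radius of either manifold. As the manifolds are not compact and the symplectic group does not act on them isometrically, even positivity requires proof.

Much more is known in the compact case, see [14] for the Grassmann manifold and [1, 13, 15] for the Stiefel manifold. Like the latter works, we follow Klingenberg in treating conjugate points and loops separately. As in [1], we obtain upper bounds by differentiating the geodesic formula. For shortest geodesics and conjugate points on Lie groups, see [8, 9].

**Main original contributions.** Let $\lambda_0\approx1.5434$ and $\mu_0\approx1.346$ be the smallest positive solutions of

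$$\lambda\tanh(\lambda/2)=1\qquad\text{and}\qquad 3\mu\coth\mu=2\mu^2+1 .$$

Evaluating both equations shows that $\lambda_0<\pi/2$ and $\mu_0<1.35$. For the metric of [2] and all $1\le k<n$, we prove (Theorem 4.4)

$$\operatorname{inj}(\mathrm{SpGr}(2n,2k))=\frac{\lambda_0}{\sqrt2}$$

and (Theorem 3.3)

$$\pi\sqrt{2/13}\;\le\;\operatorname{inj}(\mathrm{SpSt}(2n,2k))=\operatorname{conj}(\mathrm{SpSt}(2n,2k))\;\le\;\sqrt2\,\mu_0 .$$

Below these radii, the geodesics of [2] are thus the unique shortest curves between their endpoints, at every base point. The first result is optimal. We do not determine the exact value in the second.

**Organisation.** Section 2 develops the tools common to both quotients of the symplectic group. Sections 3 and 4 treat the Stiefel and the Grassmann case, independently of each other. Section 5 concludes.

## 2. The real symplectic group and its quotients

### 2.1. Riemannian metric and geodesics

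Write $I=I_{2n}$, $J=J_{2n}$, $G=\mathrm{Sp}(2n,\mathbb R)$ and $\mathfrak g=\{X\mid X^+=-X\}$. On $\mathfrak g$ we use

$$\langle X,Y\rangle=\tfrac12\operatorname{tr}(X^TY),\qquad \|X\|^2=\langle X,X\rangle,\qquad b(X,Y)=\tfrac12\operatorname{tr}(XY).$$

The form $b$ is invariant under conjugation, and the $\langle\cdot,\cdot\rangle$-adjoint of $\operatorname{ad}X=[X,\cdot]$ is $\operatorname{ad}X^T$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the splitting into skew-symmetric and symmetric matrices, and let $X_{\mathfrak k}$ be the skew-symmetric part of $X$.

If $A\in\mathfrak k\cong\mathfrak u(n)$ has the eigenvalues $i\alpha_j$ as a complex $n\times n$ matrix, then $\|A\|^2=\sum\alpha_j^2$, and $\operatorname{ad}A|_{\mathfrak k}$ has the eigenvalues $i(\alpha_j-\alpha_l)$. Hence

$$\|[A,Z]\|\le\sqrt2\,\|A\|\,\|Z\|\qquad(A,Z\in\mathfrak k).\tag{2.1}$$

Let $\mathcal M$ be either of the two manifolds. The connected group $G$ acts transitively by $M\cdot U=MU$ and $M\cdot P=MPM^{-1}$, respectively. The base points are $E=[e_1,\dots,e_k,e_{n+1},\dots,e_{n+k}]$ and $E_0=EE^+$. The metric of [2] is the one for which the orbit map $G\to\mathcal M$ is a Riemannian submersion, where $G$ carries the right-invariant extension of $\langle\cdot,\cdot\rangle$. The subgroup $G\cap \mathrm O(2n)$ acts on $\mathcal M$ by isometries.

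Let $\mathfrak h_x$ be the Lie algebra of the stabilizer of $x\in\mathcal M$, and let $\mathfrak m_x$ be its $b$-orthogonal complement. For $P=UU^+$,

$$\mathfrak h_U=\{Y\in\mathfrak g\mid YU=0\},\qquad \mathfrak m_U=\{X\in\mathfrak g\mid (I-P)X(I-P)=0\},$$

while $\mathfrak h_P$ and $\mathfrak m_P$ consist of the elements of $\mathfrak g$ that commute and anticommute with $I-2P$, respectively. If $M\cdot x=x$ and $X\in\mathfrak m_x$, then

$$\operatorname{tr}(XM^j)=0\quad(j\ge0),\qquad\text{and on }\mathrm{SpSt}(2n,2k)\text{ also}\quad (M-I)X(M-I)=0.\tag{2.2}$$

Indeed, in the Grassmann case $XM^j$ anticommutes with the involution $I-2P$. In the Stiefel case, $M^j-I=(I-P)(M^j-I)(I-P)$.

Each tangent vector at $x$ is generated by a unique $\Omega\in\mathfrak g$ with $\Omega\perp\mathfrak h_x$, equivalently $\Omega^T\in\mathfrak m_x$. Its length is $\|\Omega\|$, and we identify it with $\Omega$. Throughout, we write

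$$\Omega=S+A,\qquad \Xi=\Omega^T=S-A,\qquad S\in\mathfrak p,\ A\in\mathfrak k.$$

By [2, Subsections 3.2 and 4.2], the geodesics are

$$\gamma(t)=\operatorname{Exp}_x(t\Omega)=e^{2tA}e^{t\Xi}\cdot x .\tag{2.3}$$

In particular, $\mathcal M$ is complete. The velocity $\dot\gamma(t)$ is identified with $e^{2tA}\Omega e^{-2tA}$.

### 2.2. Conjugate points

Put $\sigma(z)=\sinh(z/2)/(z/2)$.

**Lemma 2.1.** *Let $L=\operatorname{ad}\Xi$ and $y=e^{\Xi/2}\cdot x$, so that $\Xi\in\mathfrak m_y$. Then $\Omega$ is a critical point of $\operatorname{Exp}_x$ if and only if there are $X\in\mathfrak m_y\setminus\{0\}$ and $Y\in\mathfrak h_y$ such that*

$$Z=e^{L/2}Y-\sigma(L)X,\qquad\text{where}\quad Z:=-2\int_0^1e^{-2s\operatorname{ad}A}\,(e^{-L/2}X)_{\mathfrak k}\,\mathrm ds\in\mathfrak k.\tag{2.4}$$

*Proof.* Vary $\Xi$ in the direction $e^{-L/2}X\in\mathfrak m_x$. Then $A$ varies in the direction $-(e^{-L/2}X)_{\mathfrak k}$. By the integral formula for the derivative of the matrix exponential, the derivative of $e^{2A}e^\Xi$ is $e^{2A}(Z+\sigma(L)X)e^\Xi$. The endpoint is stationary exactly when $Z+\sigma(L)X$ lies in $\mathfrak h_{e^\Xi\cdot x}=e^{L/2}\mathfrak h_y$. ∎

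**Proposition 2.2.** *There is a critical point of length $\lambda_0/\sqrt2$ on $\mathrm{SpGr}(2n,2k)$, and one of length $\sqrt2\mu_0$ on $\mathrm{SpSt}(2n,2k)$.*

*Proof.* We use matrices supported on the coordinates $(1,n+1,k+1,n+k+1)$, in which $J$ reads $\operatorname{diag}(J_2,J_2)$. For $\mu>0$ and $F=\operatorname{diag}(1,-1)$, let

$$\Xi=\mu\begin{bmatrix}0&F\\F&0\end{bmatrix},\qquad Y_1=\begin{bmatrix}J_2&0\\0&J_2\end{bmatrix},\qquad Y_0=\begin{bmatrix}-J_2&0\\0&J_2\end{bmatrix}.$$

Then $A=0$, $\|\Xi\|=\sqrt2\mu$, $LY_0=0$, $LY_1\in\mathfrak p$ and $L^2Y_1=4\mu^2Y_1$.

Take $y=E_0$, $t=0$ in the Grassmann case and $y=E$, $t=1$ in the Stiefel case. Let $x=e^{-\Xi/2}\cdot y$ and

$$Y=Y_1+tY_0\in\mathfrak h_y,\qquad X=\tfrac12LY_1+t(Y_1-Y_0)\in\mathfrak m_y\setminus\{0\}.$$

We find

$$\begin{aligned}Z&=(2\mu\sinh\mu-2t\cosh\mu)\,Y_1+2tY_0,\\ e^{L/2}Y-\sigma(L)X&=(\cosh\mu-t\mu^{-1}\sinh\mu)\,Y_1+2tY_0 .\end{aligned}$$

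These agree for $t=0$, $\mu=\lambda_0/2$ and for $t=1$, $\mu=\mu_0$. ∎

### 2.3. Geodesic loops

We use two classical facts on complete manifolds [12, Chapter III, §4]. The function $\operatorname{inj}\colon\mathcal M\to(0,\infty]$ is continuous. If $r=\operatorname{inj}(x)<\operatorname{conj}(\mathcal M)$, then by Klingenberg's lemma there is a geodesic loop of length $2r$ based at $x$.

Since $\mathcal M$ is not compact, the infimum of $\operatorname{inj}$ need not be attained a priori. A penalization as in Ekeland's variational principle provides a substitute for a shortest closed geodesic.

**Lemma 2.3.** *Suppose that $\operatorname{inj}(\mathcal M)<\operatorname{conj}(\mathcal M)$. Then there are geodesics (2.3) with $\gamma_j(1)=\gamma_j(0)$ whose matrices $\Xi_j$ converge to some $\Xi=S-A\ne0$, such that $\|\Xi\|=2\operatorname{inj}(\mathcal M)$ and $\Xi$ commutes with $Q=e^{2A}$. The identities (2.2) hold for $X=\Xi$ and $M=Qe^\Xi$.*

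*Proof.* For small $\varepsilon>0$, choose $o$ with $\operatorname{inj}(o)<\operatorname{inj}(\mathcal M)+\varepsilon<\operatorname{conj}(\mathcal M)$. Let $x$ minimize $\operatorname{inj}(\cdot)+\varepsilon\operatorname{dist}(o,\cdot)$. Then $r:=\operatorname{inj}(x)\le\operatorname{inj}(o)$, and

$$\operatorname{inj}(x')\ge r-\varepsilon\operatorname{dist}(x,x')\qquad\text{for all }x'.\tag{2.5}$$

Let $\gamma\colon[0,1]\to\mathcal M$ be a geodesic loop of length $2r$ at $x$. Its halves are geodesics from $x$ to $\gamma(1/2)$ with distinct unit initial vectors $v_1=\dot\gamma(0)/(2r)$ and $v_2=-\dot\gamma(1)/(2r)$.

Neither $rv_1$ nor $rv_2$ is critical. So for $x'$ near $x$ there are distinct vectors $w_1(x'),w_2(x')$, smooth in $x'$, with $w_i(x)=rv_i$ and $\operatorname{Exp}_{x'}w_i(x')=\gamma(1/2)$. In particular, $\operatorname{inj}(x')\le\max_i\|w_i(x')\|$. By the first variation formula, the gradient of $\|w_i\|$ at $x$ is $-v_i$. If $v=v_1+v_2\neq0$, both lengths therefore decrease at the rate $\|v\|/2$ in the direction $v/\|v\|$. Now (2.5) gives $\|v\|\le2\varepsilon$, that is,

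$$\|\Omega-e^{2A}\Omega e^{-2A}\|\le4r\varepsilon,\qquad \|\Omega\|=2r .$$

Let $\varepsilon\to0$ and pass to a convergent sequence of these matrices. All claims follow by continuity, except $\Xi\ne0$. But for $M_j=e^{2A_j}e^{\Xi_j}$, (2.2) gives

$$0=\operatorname{tr}(\Xi_j(M_j-I))=2\|\Xi_j\|^2+O(\|\Xi_j\|^3),$$

so the nonzero matrices $\Xi_j$ cannot tend to $0$. ∎

## 3. The real symplectic Stiefel manifold

### 3.1. Sectional curvature of $\mathrm{SpSt}(2n,2k)$

**Lemma 3.1.** *Let $\Omega_1,\Omega_2\perp\mathfrak h_x$ be orthonormal. Put $D=[\Omega_1,\Omega_2]$, $N=[\Omega_1^T,\Omega_2]$ and $V=D+N-N^T$, and let $V^{\rm ver}$ be the orthogonal projection of $V$ onto $\mathfrak h_x$. The sectional curvature of the plane spanned by $\Omega_1,\Omega_2$ is*

$$\mathcal K=\tfrac12\|D\|^2-\tfrac14\|V\|^2+\tfrac34\|V^{\rm ver}\|^2 .$$

*Proof.* The curvature formula for invariant metrics [3, Theorem 7.30] reads here

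$$\mathcal K_G=-\tfrac34\|D\|^2-\langle D,N_{\mathfrak k}\rangle+\|N-N_{\mathfrak k}\|^2-\langle[\Omega_1^T,\Omega_1],[\Omega_2^T,\Omega_2]\rangle .$$

By the Jacobi identity, the last inner product equals $\|N\|^2-\|D\|^2$. Thus

$$\mathcal K_G=\tfrac14\|D\|^2-\langle D,N_{\mathfrak k}\rangle-\|N_{\mathfrak k}\|^2=\tfrac12\|D\|^2-\tfrac14\|V\|^2.$$

By O'Neill's formula [3, Chapter 9], $\mathcal K-\mathcal K_G$ is $\frac34$ times the squared length of the vertical part of the bracket of horizontal extensions. Let $M\in G$ lie over $x$, and let $Y\in\mathfrak h_x$. The left-invariant field through $YM$ is vertical; let $\eta$ be its metric dual. Up to sign, the inner product of that bracket with $YM$ is $\mathrm d\eta(\Omega_1M,\Omega_2M)$. Evaluating $\mathrm d\eta$ on right-invariant fields gives

$$\langle[\Omega_1,Y],\Omega_2\rangle-\langle[\Omega_2,Y],\Omega_1\rangle+\langle[\Omega_1,\Omega_2],Y\rangle=\langle Y,V\rangle.\tag{3.1}$$

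This proves the claim. ∎

**Proposition 3.2.** *The sectional curvature of $\mathrm{SpSt}(2n,2k)$ is at most $13/2$.*

*Proof.* Lemma 3.1 gives $\mathcal K\le\frac12\|D\|^2+\frac12\|V^{\rm ver}\|^2$. The Böttcher–Wenzel inequality $\|[X,Y]\|_F\le\sqrt2\|X\|_F\|Y\|_F$ [4] gives $\|D\|\le2$. It remains to prove $\langle Y,V\rangle\le3$ for unit vectors $Y\in\mathfrak h_U$.

Write $\Omega_j=\sqrt2S_jJ$ and $Y=\sqrt2\,TJ$ with symmetric $S_j,T$ of Frobenius norm one. Let $\Pi$ be the orthogonal projector with kernel $\operatorname{ran}(JU)$. Then $T=\Pi T\Pi$ and $\Pi S_j\Pi=0$. With $\Sigma=(S_1+iS_2)/\sqrt2$, formula (3.1) becomes

$$\frac{\langle Y,V\rangle}{2\sqrt2}=\operatorname{tr}(TS_1JS_2)-\operatorname{tr}(T[S_1,S_2]J)=\operatorname{Im}\big(\operatorname{tr}(J\Sigma T\Sigma^*)-2\operatorname{tr}(\Sigma JT\Sigma^*)\big).$$

Choose an orthonormal basis $(f_l)$ of the complexification of $\ker\Pi$ that diagonalizes the compression of $J$ to this space. The eigenvalues have modulus at most one. Put $r_l=\Sigma^*f_l$, $w_l=\Pi r_l$ and $u_l=r_l-w_l$. Since $T\Sigma^*\Pi=0$ and $\Sigma^T=\Sigma$,

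$$\frac{\langle Y,V\rangle}{2\sqrt2}\le\sum_l\big(|w_l^*Tw_l|+2|\operatorname{Im}r_l^*JTw_l|\big),\qquad \sum_l\big(|u_l|^2+2|w_l|^2\big)=\|\Sigma\|_F^2=1 .$$

So it suffices to show, for every complex vector $r=u+w$ with $w=\Pi r$, that

$$|w^*Tw|+2|\operatorname{Im}r^*JTw|\le\tfrac3{2\sqrt2}\big(|u|^2+2|w|^2\big).\tag{3.2}$$

We may assume $|w|=1$ and put $|u|^2=2\tau$. Split $w=w'+iw''$ and $r=r'+ir''$ into real and imaginary parts. After multiplying $r$ by a phase, $w'\perp w''$ and $s:=|w'|^2\ge\frac12$. The left side of (3.2) is at most

$$|Tw'|\,(|w'|+2|r''|)+|Tw''|\,(|w''|+2|r'|).$$

Let $t=s(1-s)$. As $\|T\|_F=1$ and $w'\perp w''$, Cauchy–Schwarz bounds the square of this expression by

$$\begin{aligned}s(\sqrt s+2|r''|)^2+(1-s)(\sqrt{1-s}+2|r'|)^2&\le1+6t+8s\tau+4\sqrt{s^2|r''|^2+(1-s)^2|r'|^2}\\&\le1+6t+8s\tau+4\sqrt{t+2s^2\tau}\\&\le3+6t+12s\tau .\end{aligned}$$

The last step uses $\sqrt a\le(a+s^2)/(2s)$. Finally, with $\nu=s-\frac12\in[0,\frac12]$,

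$$\tfrac92(1+\tau)^2-(3+6t+12s\tau)=6\nu^2-12\nu\tau+3\tau+\tfrac92\tau^2\ge6\nu^2-6\nu\tau+\tfrac92\tau^2\ge0 .$$

This proves (3.2). ∎

### 3.2. Injectivity radius of $\mathrm{SpSt}(2n,2k)$

**Theorem 3.3.** *For $1\le k<n$,*

$$\pi\sqrt{2/13}\le\operatorname{inj}(\mathrm{SpSt}(2n,2k))=\operatorname{conj}(\mathrm{SpSt}(2n,2k))\le\sqrt2\mu_0 .$$

*Proof.* By Rauch's comparison theorem, an upper curvature bound $\kappa>0$ implies $\operatorname{conj}\ge\pi/\sqrt\kappa$. The bounds on the conjugate radius thus follow from Propositions 3.2 and 2.2.

Suppose that $\operatorname{inj}<\operatorname{conj}$, and take $\Xi,Q,M$ from Lemma 2.3. Then $\|\Xi\|<2\sqrt2\mu_0<\sqrt2\pi$. The three matrices commute, so (2.2) gives $\Xi(M-I)^2=0$. The complex eigenspaces of the orthogonal matrix $Q$ are invariant under $\Xi$ and $\Xi^T$. Let $\alpha$ and $\tau$ be the spectral radii of $A$ and $\Xi$. We claim that $\Xi$ has purely imaginary spectrum and that

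$$\alpha\ge\pi+\tau/2 .\tag{3.3}$$

If $\tau=0$, then $\Xi$ is nilpotent and nonzero, so $A\ne0$. On an eigenspace of $Q$ where $A\ne0$, we have $\Xi\ne0$, so $M-I$ is singular there. As $e^\Xi$ is unipotent, $e^{2A}=I$ on this eigenspace. Hence $\alpha\ge\pi$.

If $\tau>0$, then each eigenvalue $z\ne0$ of $\Xi$ has a unit eigenvector $v$ that is also an eigenvector of $Q$. Necessarily $Mv=v$, so $Qv=e^{-z}v$ and $z$ is imaginary. Choose $z=-i\tau$. Then $v^*Av=i\tau$, while all eigenvalues of $A$ on this eigenspace of $Q$ lie in $i(\tau/2+\pi\mathbb Z)$. One of them has imaginary part at least $\tau>\tau/2$, which gives (3.3).

Write $\Xi=\Lambda+N$ in Schur form, with $\Lambda$ imaginary diagonal and $N$ strictly triangular. Then $S=(N+N^*)/2$ and $A+\Lambda=(N^*-N)/2$ have the same Frobenius norm. Testing $A+\Lambda$ on eigenvectors of $A$ for $\pm i\alpha$ yields $\|S\|\ge\alpha-\tau$. Since also $\|A\|\ge\alpha$,

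$$\|\Xi\|^2\ge\alpha^2+(\alpha-\tau)^2\ge\tfrac12(2\alpha-\tau)^2\ge2\pi^2,$$

a contradiction. ∎

## 4. The real symplectic Grassmann manifold

To reach the sharp constant, we replace curvature comparison by a direct analysis of (2.4). The difficulty is that $\mathfrak h_y$ and $\mathfrak m_y$ are in general far from orthogonal. We therefore transport the problem to $E_0$. The spaces $\mathfrak h_0=\mathfrak h_{E_0}$ and $\mathfrak m_0=\mathfrak m_{E_0}$ are orthogonal and invariant under transposition.

### 4.1. Two inequalities

**Lemma 4.1.** *For $X\in\mathfrak m_0$, the operator norm of $\operatorname{ad}X$ on $\mathfrak g$ is at most $\sqrt2\|X\|$.*

*Proof.* The map $\operatorname{ad}X$ interchanges $\mathfrak h_0$ and $\mathfrak m_0$. Its restriction to $\mathfrak h_0$ is the adjoint of the restriction of $\operatorname{ad}X^T$ to $\mathfrak m_0$. It therefore suffices to show $\|[X_1,X_2]\|^2\le2$ for orthonormal $X_1,X_2\in\mathfrak m_0$. A rotation of this pair preserves the bracket, so we may assume $b(X_1,X_2)=0$.

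With respect to $\operatorname{ran}E_0\oplus\ker E_0$,

$$X_j=\begin{bmatrix}0&-B_j^+\\B_j&0\end{bmatrix},\qquad [X_1,X_2]=\begin{bmatrix}B_2^+B_1-B_1^+B_2&0\\0&B_2B_1^+-B_1B_2^+\end{bmatrix}.$$

The matrices $B=B_1$ and $C=(B_2^+)^T$ have Frobenius norm one, and $\operatorname{tr}(C^TB)=-b(X_1,X_2)=0$. As ${}^+$ preserves the Frobenius norm,

$$\|[X_1,X_2]\|^2\le2\big(\|C^TB\|_F^2+\|BC^T\|_F^2\big).$$

We finish with the swap argument familiar from the subadditivity of linear entropy. Let $F_1$ and $F_2$ exchange the two row indices and the two column indices of the tensor $B\otimes C$, respectively. These are commuting orthogonal involutions, so $(1-F_1)(1-F_2)$ is positive semidefinite. Its quadratic form at $B\otimes C$ equals

$$1-\|C^TB\|_F^2-\|BC^T\|_F^2+(\operatorname{tr}C^TB)^2 .$$

Hence $\|C^TB\|_F^2+\|BC^T\|_F^2\le1$. ∎

Put $f(z)=z\tanh(z/2)$ and $g(z)=z\coth(z/2)$.

**Lemma 4.2.** *Let $T$ be an operator of norm at most $\lambda_0$ on a Euclidean space. For all vectors $W$,*

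$$\langle W,(1-f(T))W\rangle\ge\tfrac14\langle W,(\lambda_0^2-T^2)W\rangle\ge0,\qquad \langle W,(g(T)-1)W\rangle\ge\tfrac12\|W\|^2 .$$

*Proof.* We use von Neumann's inequality [10] in the following form: if $\varphi$ is holomorphic near the disc $|z|\le\lambda_0$ and $\operatorname{Re}\varphi\ge0$ on its boundary, then $\varphi(T)$ has positive semidefinite Hermitian part. It is thus enough to treat scalars with $|z|=\lambda_0$. Summing over positive integers $j$, we have

$$f(z)=\sum_{j\text{ odd}}\frac{4z^2}{z^2+j^2\pi^2},\qquad g(z)=2+\sum_{j\text{ even}}\frac{4z^2}{z^2+j^2\pi^2}.$$

Since $\lambda_0<\pi/2$, we get $|g(z)-2|\le2-g(i\pi/2)=2-\pi/2<\frac12$.

Next, let $w=z^2$ and $\rho=\lambda_0^2=|w|$. For $c>\rho$,

$$\frac{\rho}{\rho+c}-\operatorname{Re}\frac w{w+c}=\frac{c(c-\rho)(\rho-\operatorname{Re}w)}{(c+\rho)|w+c|^2}\ge\frac{c(c-\rho)}{(c+\rho)^3}(\rho-\operatorname{Re}w).$$

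Because $f(\lambda_0)=1$, summation gives $1-\operatorname{Re}f(z)\ge\kappa(\rho-\operatorname{Re}w)$ with

$$\kappa=\sum_{j\text{ odd}}\frac{4j^2\pi^2(j^2\pi^2-\rho)}{(j^2\pi^2+\rho)^3}=\frac{(zf'(z))'}{4z}\bigg|_{z=\lambda_0}.$$

With $t=\tanh(z/2)$, we have $(zf')'=t+\frac12z(1-t^2)(3-zt)$. This equals $z$ when $zt=1$. Hence $\kappa=\frac14$. ∎

### 4.2. Conjugate radius of $\mathrm{SpGr}(2n,2k)$

**Proposition 4.3.** *It holds that $\operatorname{conj}(\mathrm{SpGr}(2n,2k))=\lambda_0/\sqrt2$.*

*Proof.* By Proposition 2.2, we only have to exclude a solution of (2.4) with $X\neq0$ when $\sqrt2\|\Xi\|<\lambda_0$. We show that such a solution yields a nonzero vector in the kernel of a nondegenerate form on $\mathfrak k$.

*Step 1: Transport to $E_0$.* We use the standard polar decomposition for symmetric pairs. The involution $R=I-2y$ lies in $G$. Write $R=e^{2H}R_0$ with $H\in\mathfrak p$ and $R_0\in G\cap\mathrm O(2n)$. Uniqueness of this decomposition and $R=R^{-1}$ give $R_0^2=I$ and $R_0H=-HR_0$. Thus $R=e^HR_0e^{-H}$. After applying an isometry from $G\cap\mathrm O(2n)\cong\mathrm U(n)$, we have $R_0=I-2E_0$. Then $y=e^H\cdot E_0$ with $H\in\mathfrak p\cap\mathfrak m_0$.

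Consider the self-adjoint operators $\mathbf c=\cosh(\operatorname{ad}H)$ and $\mathbf s=\sinh(\operatorname{ad}H)$. The first preserves $\mathfrak k,\mathfrak p,\mathfrak h_0,\mathfrak m_0$. The second interchanges $\mathfrak k$ with $\mathfrak p$, and $\mathfrak h_0$ with $\mathfrak m_0$. Moreover, $\mathbf c\ge1$ and

$$\|\mathbf cZ\|^2=\|Z\|^2+\|\mathbf sZ\|^2,\qquad\|\mathbf cZ-Z\|\le\|\mathbf sZ\| .\tag{4.1}$$

Let $\Xi_0=e^{-\operatorname{ad}H}\Xi=S_0-A_0\in\mathfrak m_0$, with $S_0\in\mathfrak p$ and $A_0\in\mathfrak k$. The decomposition $\Xi=\mathbf c\,\Xi_0+\mathbf s\,\Xi_0$ is orthogonal, so $\|\Xi_0\|\le\|\Xi\|$. By Lemma 4.1, the operator $L_0=\operatorname{ad}\Xi_0$, which is similar to $L$, has norm less than $\lambda_0$.

From $A=\mathbf cA_0-\mathbf sS_0$ we get $\langle A,A_0\rangle\ge\|A_0\|^2$. This and $b(\Xi_0,\Xi_0)=b(\Xi,\Xi)$ yield

$$\|A_0-\tfrac12A\|\le\tfrac12\|A\|,\qquad \|S_0\|^2-\|A_0\|^2=\|S\|^2-\|A\|^2 .\tag{4.2}$$

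*Step 2: Reduction to a form on $\mathfrak k$.* Let $\mathcal A=\operatorname{ad}A|_{\mathfrak k}$ and $\Psi=1-\mathcal A\coth\mathcal A$. By (2.1), the skew-adjoint operator $\mathcal A$ has norm less than $\pi/2$. The function $(1-\theta\cot\theta)/\theta^2$ is positive and increasing on $(0,\pi/2]$, so

$$0\le\langle Z,\Psi Z\rangle\le\tfrac4{\pi^2}\|[A,Z]\|^2\qquad(Z\in\mathfrak k).\tag{4.3}$$

Let $X,Y,Z$ solve (2.4), and split $Z=Z_{\mathfrak h}+Z_{\mathfrak m}$ according to $\mathfrak g=\mathfrak h_y\oplus\mathfrak m_y$. Since $L$ interchanges the summands,

$$Z_{\mathfrak h}=\cosh(L/2)Y,\qquad Z_{\mathfrak m}=\sinh(L/2)Y-\sigma(L)X .$$

The operators $\cosh(L/2)$ and $\sigma(L)$ are invertible by Step 1. Solving for $X$ gives

$$2e^{-L/2}X=LZ-f(L)Z_{\mathfrak h}-g(L)Z_{\mathfrak m}.\tag{4.4}$$

In particular, $X\ne0$ implies $Z\ne0$. Inverting the integral in (2.4) gives

$$-2(e^{-L/2}X)_{\mathfrak k}=(\mathcal A\coth\mathcal A+\mathcal A)Z.$$

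As $(LZ)_{\mathfrak k}=-\mathcal AZ$, comparison with (4.4) shows

$$(1-\Psi)Z=\big(f(L)Z_{\mathfrak h}+g(L)Z_{\mathfrak m}\big)_{\mathfrak k}.$$

Hence $Z$ lies in the kernel of the bilinear form

$$\Phi(Z,Z')=\langle(1-\Psi)Z,Z'\rangle+b(f(L)Z_{\mathfrak h},Z'_{\mathfrak h})+b(g(L)Z_{\mathfrak m},Z'_{\mathfrak m})$$

on $\mathfrak k$. This form is symmetric, because $f,g$ are even and $L$ is $b$-skew. We show that $\Phi$ is negative definite on $\mathfrak k\cap\mathfrak m_0$ and positive definite on $\mathfrak k\cap\mathfrak h_0$. These subspaces are complementary in $\mathfrak k$, so $\Phi$ is then nondegenerate.

*Step 3: The negative subspace.* Let $0\ne Z\in\mathfrak k\cap\mathfrak m_0$. The map $e^{-\operatorname{ad}H}$ sends $Z_{\mathfrak m}$ to $\mathbf cZ\in\mathfrak k$ and $Z_{\mathfrak h}$ to $-\mathbf sZ\in\mathfrak p$. By invariance of $b$ and (4.1),

$$-\Phi(Z,Z)=\langle\mathbf cZ,(g(L_0)-1)\mathbf cZ\rangle+\langle\mathbf sZ,(1-f(L_0))\mathbf sZ\rangle+\langle Z,\Psi Z\rangle .$$

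This is positive by Lemma 4.2 and (4.3).

*Step 4: The positive subspace.* Let $0\ne Z\in\mathfrak k\cap\mathfrak h_0$ and $W=\mathbf cZ\in\mathfrak k$. Now $e^{-\operatorname{ad}H}$ sends $Z_{\mathfrak h}$ to $W$ and $Z_{\mathfrak m}$ to $-\mathbf sZ$. Lemma 4.2 and (4.3) give

$$\begin{aligned}\Phi(Z,Z)&=\langle W,(1-f(L_0))W\rangle+\langle\mathbf sZ,(g(L_0)-1)\mathbf sZ\rangle-\langle Z,\Psi Z\rangle\\&\ge\tfrac14\mathcal E-\tfrac4{\pi^2}\|[A,Z]\|^2,\end{aligned}\tag{4.5}$$

where

$$\mathcal E=\langle W,(\lambda_0^2-L_0^2)W\rangle=\lambda_0^2\|W\|^2-\|[S_0,W]\|^2+\|[A_0,W]\|^2 .$$

It remains to compare $[A_0,W]$ with $[A,Z]$. For $B,C\in\mathfrak k$, define

$$\delta(B,C)=\big(\|B\|^2\|C\|^2-\tfrac12\|[B,C]\|^2\big)^{1/2}\le\|B\|\,\|C\| .$$

By (2.1), $\delta^2$ is a positive semidefinite quadratic form in each argument. So $\delta$ is a seminorm in each argument. Lemma 4.1 for $S_0$, the identity in (4.2) and $\lambda_0^2>2\|S\|^2+2\|A\|^2$ imply

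$$\begin{aligned}\mathcal E&\ge\big(\lambda_0^2-2\|S_0\|^2+2\|A_0\|^2\big)\|W\|^2-2\delta(A_0,W)^2\\&>4\|A\|^2\|W\|^2-2\delta(A_0,W)^2 .\end{aligned}\tag{4.6}$$

By the inequalities in (4.2) and (4.1),

$$2\delta(A_0,W)\le\delta(A,W)+\|A\|\|W\|\le\delta(A,Z)+\|A\|\|\mathbf sZ\|+\|A\|\|W\| .$$

Since $\frac2{13}+\frac2{13}+\frac23<1$, Cauchy–Schwarz and (4.1) give

$$\begin{aligned}4\delta(A_0,W)^2&\le\tfrac{13}2\big(\delta(A,Z)^2+\|A\|^2\|\mathbf sZ\|^2\big)+\tfrac32\|A\|^2\|W\|^2\\&=8\|A\|^2\|W\|^2-\tfrac{13}4\|[A,Z]\|^2 .\end{aligned}$$

With (4.6), we obtain $\mathcal E>\frac{13}8\|[A,Z]\|^2$. Finally, $\frac{13}{32}>\frac4{\pi^2}$, so (4.5) yields $\Phi(Z,Z)>0$. ∎

### 4.3. Injectivity radius of $\mathrm{SpGr}(2n,2k)$

**Theorem 4.4.** *For all $1\le k<n$,*

$$\operatorname{inj}(\mathrm{SpGr}(2n,2k))=\lambda_0/\sqrt2,$$

*and the infimum over base points is attained. In particular, every geodesic (2.3) on $[0,1]$ with $\|\Omega\|<\lambda_0/\sqrt2$ is the unique shortest curve between its endpoints, and no larger constant has this property.*

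*Proof.* By Proposition 4.3, we have to exclude $\operatorname{inj}<\operatorname{conj}$. Attainment then follows from Proposition 2.2. Assume $\operatorname{inj}<\operatorname{conj}$ and take $\Xi,Q,M$ from Lemma 2.3. Then

$$0<\|\Xi\|<\sqrt2\lambda_0<\pi/\sqrt2 .\tag{4.7}$$

First, every eigenvalue of $\Xi$ has even algebraic multiplicity. Indeed, any $X\in\mathfrak m_P$ interchanges $\operatorname{ran}P$ and $\ker P$, so

$$\det(z-X)=z^{2n-4k}\det\big(z^2-X^2|_{\operatorname{ran}P}\big).$$

The bilinear form $u^TJ(z^2-X^2)v$ on the symplectic space $\operatorname{ran}P$ is skew-symmetric. Hence the last determinant is the square of a Pfaffian. The property of having only roots of even multiplicity passes to the limit $\Xi_j\to\Xi$.

Let $\pm i\alpha_1,\dots,\pm i\alpha_n$, with $\alpha_j\ge0$, be the eigenvalues of $A$. By (4.7), $\alpha_j+\alpha_l\le\sqrt2\|A\|<\pi$ for $j\ne l$. There are two cases.

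*Case 1: No $\alpha_j$ equals $\pi/2$.* Then $z\mapsto e^{2z}$ is injective on the spectrum of $A$. So $A$ is a polynomial in $Q$ and commutes with $\Xi$. Thus $M=e^{2A+\Xi}=e^\Omega$. As $\|\Omega\|_F<\pi$, the matrix $\Omega$ is the principal logarithm of $M$, and hence a polynomial in $M$. Now (2.2) gives $0=\operatorname{tr}(\Xi\Omega)=2\|\Xi\|^2$, contradicting (4.7).

*Case 2: Some $\alpha_j$ equals $\pi/2$.* This index is unique, so $\mathcal V=\ker(Q+I)$ is a plane. Both $\mathcal V$ and its orthogonal complement are invariant under $A$, $S$ and $J$. Since $S$ anticommutes with $J$, its eigenvalues on $\mathcal V$ are $\pm s$ for some $s\ge0$. The eigenvalues of $\Xi|_{\mathcal V}$ are therefore $\pm z$ with $z^2=s^2-\pi^2/4$.

If $z\ne0$, then by even multiplicity $\pm z$ are also eigenvalues of $\Xi$ on the complement. Schur's inequality on the complement gives

$$\|\Xi\|^2\ge s^2+\tfrac{\pi^2}4+\big|s^2-\tfrac{\pi^2}4\big|\ge\tfrac{\pi^2}2 ,$$

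and this bound also holds if $z=0$. This again contradicts (4.7). ∎

## 5. Conclusion

The closed-form geodesics of [2] are shortest curves up to a length that is independent of the dimensions and of the base point. Within this length, they give the Riemannian distance, and the Riemannian logarithm is well defined and smooth.

On $\mathrm{SpGr}(2n,2k)$ the optimal length is $\lambda_0/\sqrt2$. On $\mathrm{SpSt}(2n,2k)$ we have shown that the optimal length is determined by conjugate points alone and lies in $[\pi\sqrt{2/13},\sqrt2\mu_0]$. We do not claim that either endpoint is sharp, and the exact value remains open.
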